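\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\def\prfe{\hspace*{\fill} $\Box$\par\smallskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\title{A short proof of global existence\\ for the 3D Nordstr\"om-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calogero proved that the Nordstr\"om-Vlasov system in three dimensions has
unique global classical solutions for data of arbitrary size. We give a
simpler proof, which needs neither a null decomposition of the field nor energy
estimates on light cones. The particle momenta are bounded by means of the
ordinary energy estimate, one integral over the unit sphere and a differential
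inequality along the characteristics.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem for the
Nordstr\"om-Vlasov system, a model for a collisionless gas in a relativistic
scalar theory of gravity. The unknowns are the phase-space density
$f(t,x,p)\geqslant 0$ and the field $\phi(t,x)$, where $t\geqslant0$ and
$x,p\in\R^3$. They satisfy
\begin{equation}\label{wave}
\partial_t^2\phi-\Delta\phi=-\mu,\qquad
\mu=\int f\,\frac{dp}{\sqrt{1+|p|^2}},
\end{equation}
\begin{equation}\label{vlasov}
Sf-\left[(S\phi)\,p+(1+|p|^2)^{-1/2}\nabla_x\phi\right]\cdot\nabla_pf
=4f\,S\phi,
\end{equation}
with $S=\partial_t+\widehat p\cdot\nabla_x$ and $\widehat p=p/\sqrt{1+|p|^2}$.
The particles follow geodesics of the metric
$e^{2\phi}\,\mathrm{diag}(-1,1,1,1)$; the model is derived in \cite{C}.

Calogero and Rein \cite{CR1} proved local existence and a continuation
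criterion like that of Glassey and Strauss \cite{GS} for the Vlasov-Maxwell
system. The question of global existence was then settled by Calogero
\cite{Ca}. Our purpose is to give a simpler proof of his result.

\begin{Theorem}\label{main}
Let $0\leqslant f_0\in C^1_c(\R^3\times\R^3)$, $\phi_0\in C^3_b(\R^3)$ and
$\phi_1\in C^2_b(\R^3)$. Then \eqref{wave}--\eqref{vlasov} has exactly one
solution
\[
(f,\phi)\in C^1([0,\infty)\times\R^3\times\R^3)\times C^2([0,\infty)\times\R^3)
\]
with $(f,\phi,\partial_t\phi)_{|t=0}=(f_0,\phi_0,\phi_1)$.
\end{Theorem}

The statement in \cite{Ca} also assumes $\phi_0\in H^1$ and $\phi_1\in L^2$,
which we shall not need.

As in \cite{ACR,Ca}, the task is to bound the maximum $Q(t)$ of
$e^{2\phi}(1+|p|^2)$ on the support of $f$. Along a characteristic this
quantity changes at the rate $2e^{2\phi}\partial_t\phi$. In \cite{Ca} the
representation formula for $\partial_t\phi$ from \cite{CR1} is rearranged into
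six integrals by means of a null decomposition of the gradient of $\phi$. Two
of them are estimated directly, three by the energy flux through light cones,
and the last by the total energy and a lemma of Pallard \cite{Pa}. The outcome
is $Q\leqslant C+C\int_0^tQ\log Q$.

We do not decompose the field and do not use the flux. Instead we bound
$\partial_t\phi$ crudely, by a single integral of the full gradient of $\phi$.
This costs a logarithm: the last step of \cite{Ca} would now produce
$Q\leqslant C+C\int_0^tQ\log^2Q$, which allows blow-up. Our main observation is
that the second logarithm comes with a second integration in time. We prove
\begin{equation}\label{goal}
Q(t)\leqslant C\Big(B(t)+\int_0^tB\log Q\,ds\Big),\qquad
B(t)=1+\int_0^tQ\log Q\,ds,
\end{equation}
and this still excludes blow-up. To obtain \eqref{goal} we differentiate,
along a characteristic, a weighted integral of the field energy density over
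the causal past of the particle, and use $ab\leqslant a^2+b^2$. Apart from
Kirchhoff's formula, the only result we quote is the local theorem of
\cite{CR1}, on which \cite{Ca} also relies.

Several ingredients come from earlier work. The quantity $Q$, and the use of
the upper bound on $\phi$ to absorb factors of $|\phi|$, are taken from
\cite{ACR,Ca}. The canonical variables of Section~\ref{prel} are used in
\cite{CSS}. The integration by parts in Proposition~\ref{field} is that of
\cite{GS,CR1}, arranged so that only one logarithmic derivative has to be
computed. The momentum integral it leads to also appears in Kunze's criterion
for the Vlasov-Maxwell system \cite{K}. Lemma~\ref{past} is a differential
form of Pallard's idea \cite{Pa} that the light cones with vertices on a
timelike curve sweep out a region of space-time only once; the factor
$1+\omega\cdot\widehat v$ in \eqref{SW} corresponds to his Jacobian.

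Before \cite{Ca}, global solutions were known for small data \cite{F}, in
spherical symmetry \cite{ACR}, in two dimensions \cite{L}, and in the weak
sense \cite{CR2}. The continuation criterion was reproved in \cite{Pa2}, but we
know of no previous proof of Theorem~\ref{main} other than the original one.
The recent preprint \cite{O} treats large data for the Vlasov-Maxwell system
by a much longer argument, which does use the energy flux through light cones.

\section{Preliminaries}\label{prel}

We use the following result \cite[Thm.~1]{CR1}. \emph{Data as in
Theorem~\ref{main} determine a unique solution
$(f,\phi)\in C^1([0,T)\times\R^6)\times C^2([0,T)\times\R^3)$ on a maximal
interval $[0,T)$, and $T=\infty$ provided that}
\begin{equation}\label{criterion}
\sup\{|p|+|\phi(t,x)|:\ 0\leqslant t<T,\ (x,p)\in\supp f(t)\}<\infty .
\end{equation}
We therefore assume $T<\infty$ and reach a contradiction by proving
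\eqref{criterion}. If $f_0=0$ the solution is a free wave, so let $f_0\neq0$.
All times below lie in $[0,T)$, and $C$ stands for positive constants depending
only on $T$ and the data. We write
$\partial\phi=(\partial_t\phi,\nabla_x\phi)$ and, for $y\neq x$,
\[
r=|y-x|,\qquad \omega=(y-x)/r .
\]

Equation \eqref{vlasov} says that $e^{-4\phi}f$ is conserved along the curves
$\dot x=\widehat p$, $\dot p=-(S\phi)p-(1+|p|^2)^{-1/2}\nabla_x\phi$. We pass
to canonical variables by setting
\[
m=e^{\phi},\quad v=mp,\quad E=\sqrt{m^2+|v|^2},\quad
F(t,x,v)=m^{-4}f(t,x,v/m),
\]
and $\widehat v=v/E=\widehat p$. Since $\dot m=mS\phi$, the characteristic
system becomes
\begin{equation}\label{char}
\dot x=\widehat v=\nabla_vE,\qquad
\dot v=-\frac{m^2}{E}\nabla_x\phi=-\nabla_xE .
\end{equation}
Its solutions exist on all of $[0,T)$, because $|\dot x|<1$ and
$|\dot v|\leqslant m|\nabla_x\phi|$. Let $\Lv=S-\nabla_xE\cdot\nabla_v$ be the
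derivative along them. Then
\begin{equation}\label{basic}
\Lv F=0,\qquad \Lv E=\partial_tE=\frac{m^2}{E}\,\partial_t\phi,\qquad
\mu=\int\frac{m^2}{E}\,F\,dv .
\end{equation}
In particular $0\leqslant F\leqslant C$, and $\supp F(t)$ is the image of the
compact set $\supp F(0)$ under the flow. The vector field \eqref{char} is
divergence free, so every $C^1$ weight $w(t,x,v)$ satisfies the local identity
\begin{equation}\label{moment}
\partial_t\int wF\,dv+\operatorname{div}\int\widehat v\,wF\,dv
=\int F\,\Lv w\,dv .
\end{equation}

By Kirchhoff's formula,
\begin{equation}\label{kirchhoff}
\phi=\phi_{\mathrm{hom}}+\psi,\qquad
\psi(t,x)=-\frac1{4\pi}\int_{r<t}\mu(t-r,y)\,\frac{dy}{r},
\end{equation}
where the free wave $\phi_{\mathrm{hom}}\in C^2$ with data $(\phi_0,\phi_1)$
obeys $|\phi_{\mathrm{hom}}|+|\partial\phi_{\mathrm{hom}}|\leqslant C$. As
$\psi\leqslant0$, we have
\begin{equation}\label{mbound}
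0<m\leqslant C .
\end{equation}

\begin{Lemma}\label{energy}
For all $t$ and $x$, $\ \int_{r<T}|\partial\phi(t,y)|^2\,dy\leqslant C$.
\end{Lemma}
\noindent\textit{Proof: }The functions $F$ and $\psi$ vanish for large $|x|$.
Let
\[
H(t)=\iint EF\,dv\,dx+\frac12\int|\partial\psi|^2\,dx .
\]
From \eqref{moment} with $w=E$ and the wave equation for $\psi$ we get
\[
H'=\int\mu\,\partial_t\phi\,dx-\int\mu\,\partial_t\psi\,dx
=\int\mu\,\partial_t\phi_{\mathrm{hom}}\,dx\leqslant CH,
\]
since $m\leqslant E$ gives $\mu\leqslant\int EF\,dv$. Hence $H\leqslant C$, and
the claim follows from $|\partial\phi|\leqslant|\partial\psi|+C$.\prfe

Now define
\begin{gather*}
Q(t)=3+\max\{E(s,x,v)^2:\ 0\leqslant s\leqslant t,\ (x,v)\in\supp F(s)\},\\
A(t)=Q(t)\log Q(t),\qquad B(t)=1+\int_0^tA(s)\,ds .
\end{gather*}
The constant $3$ ensures that $\log Q\geqslant1$. These functions are
non-decreasing. They are continuous because the flow is continuous and
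$\supp F(0)$ is compact. The last preliminary is an integral over the unit
sphere.

\begin{Lemma}\label{sphere}
If $E(t,x,v)^2\leqslant Q(t)$, then
\begin{equation}\label{angle}
\int_{|\omega|=1}\frac{m(t,x)^2}{1+\omega\cdot\widehat v}\,d\omega
\leqslant C\log Q(t).
\end{equation}
Consequently, for all $t$, $x$ and every unit vector $\omega$,
\begin{equation}\label{momentum}
\int\frac{m^2F}{E+\omega\cdot v}(t,x,v)\,dv\leqslant CA(t).
\end{equation}
\end{Lemma}
\noindent\textit{Proof: }Put $\beta=|\widehat v|$, so that
$1-\beta^2=m^2/E^2$. The mean of $(1+\omega\cdot\widehat v)^{-1}$ over $\omega$
is
\[
\frac12\int_{-1}^1\frac{du}{1+\beta u}
=\sum_{k\geqslant0}\frac{\beta^{2k}}{2k+1}
\leqslant1+\sum_{k\geqslant1}\frac{\beta^{2k}}{2k}=1+\log\frac Em .
\]
Multiplying by $m^2$ and using \eqref{mbound} and $m^2\log(1/m)\leqslant1$, we
obtain \eqref{angle}.

The mean is the same if $\omega$ is fixed and $v$ runs over a sphere
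$|v|=\lambda$, on which $E\geqslant\lambda$ is constant. Only spheres with
$E^2\leqslant Q(t)$ meet the support of $F$. Thus the left side of
\eqref{momentum} is at most
$C\log Q(t)\int_0^{\sqrt{Q(t)}}\lambda\,d\lambda\leqslant CA(t)$.\prfe

\section{Proof of the main theorem}

We begin with the crude bound on the field.

\begin{Proposition}\label{field}
For all $t$ and $x$,
\[
|\partial_t\phi(t,x)|\leqslant CB(t)
+C\int_{r<t}A(t-r)\,|\partial\phi|(t-r,y)\,\frac{dy}{r}.
\]
\end{Proposition}
\noindent\textit{Proof: }Fix $x$ and $t>0$. In the variables $(\tau,y,v)$,
$y\neq x$, consider
\[
w=\frac{m^2}{K},\qquad K=r(E+\omega\cdot v)=rE+(y-x)\cdot v .
\]
By \eqref{char} and \eqref{basic}, with $\Lv$ acting in these variables,
\[
\Lv K=\omega\cdot v+\frac{|v|^2}{E}
+r\,\frac{m^2}{E}\,(\partial_t\phi-\omega\cdot\nabla\phi).
\]
Substituting $|v|^2=E^2-m^2$ we find
\[
\frac{\Lv w}{w}=2S\phi-\frac{1-\kappa}{r}
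-\kappa\,(\partial_t\phi-\omega\cdot\nabla\phi),\qquad
\kappa=\frac{m^2}{E(E+\omega\cdot v)} .
\]
Here $0<\kappa\leqslant2$, because $m^2=(E+|v|)(E-|v|)$. Hence
\begin{equation}\label{Lw}
|\Lv w|\leqslant\big(r^{-1}+6|\partial\phi|\big)\,w .
\end{equation}

Let $\rho=\int wF\,dv$ and $j=\int\widehat v\,wF\,dv$. By \eqref{basic} and
\eqref{momentum},
\begin{equation}\label{rho}
\mu/r=\rho+\omega\cdot j,\qquad |j|\leqslant\rho\leqslant CA(\tau)/r .
\end{equation}
Write $[g](y)=g(t-r,y)$. The chain rule gives
$\operatorname{div}[j]=[\operatorname{div}j]-\omega\cdot[\partial_\tau j]$, so
by \eqref{moment},
\[
\frac{[\partial_\tau\mu]}{r}=[\partial_\tau\rho]+\omega\cdot[\partial_\tau j]
=\Big[\int F\,\Lv w\,dv\Big]-\operatorname{div}[j].
\]
We differentiate \eqref{kirchhoff} and apply the divergence theorem. No term
arises at $y=x$, since $j=O(1/r)$. This yields
\begin{align*}
-4\pi\,\partial_t\psi(t,x)
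&=\int_{r=t}(\rho+\omega\cdot j)(0,y)\,dS_y
+\int_{r<t}\frac{[\partial_\tau\mu]}{r}\,dy\\
&=\int_{r=t}\rho(0,y)\,dS_y+\int_{r<t}\Big[\int F\,\Lv w\,dv\Big]\,dy .
\end{align*}
By \eqref{Lw} and \eqref{rho}, the last line is bounded in absolute value by
\[
CtA(0)+C\int_{r<t}A(t-r)
\Big(\frac1{r^2}+\frac{|\partial\phi|(t-r,y)}{r}\Big)\,dy .
\]
Since $\int_{r<t}A(t-r)\,r^{-2}\,dy\leqslant4\pi B(t)$ and
$|\partial_t\phi_{\mathrm{hom}}|\leqslant C$, the proposition follows.\prfe

The remaining integral is controlled by the rate of change of
\[
W(t,x)=\int_0^tA(\tau)\int_{|y-x|<t-\tau}|\partial\phi(\tau,y)|^2\,dy\,d\tau .
\]
Note that $W(0,x)=0$ and that, by Lemma~\ref{energy},
\begin{equation}\label{Wbound}
0\leqslant W(t,x)\leqslant CB(t).
\end{equation}

\begin{Lemma}\label{past}
On the support of $F$, $\ \Lv(E^2)\leqslant C\,\Lv W+CB\log Q$.
\end{Lemma}
\noindent\textit{Proof: }The integral of a $C^1$ function $g$ over a ball has
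derivative $\int g\,dS$ with respect to the radius and gradient
$\int\omega g\,dS$ with respect to the center, both integrals being over the
boundary sphere. Therefore $W$ is $C^1$ and
\begin{equation}\label{SW}
\Lv W=\partial_tW+\widehat v\cdot\nabla_xW
=\int_{r<t}A(t-r)\,(1+\omega\cdot\widehat v)\,|\partial\phi|^2(t-r,y)\,dy .
\end{equation}
Let $(x,v)\in\supp F(t)$. In what follows $m$ and $\widehat v$ are evaluated at
$(t,x,v)$, so they do not depend on $y$, while $\partial\phi$ is evaluated at
$(t-r,y)$. From $ab\leqslant a^2+b^2$,
\[
\frac{m^2|\partial\phi|}{r}\leqslant
(1+\omega\cdot\widehat v)\,|\partial\phi|^2
+\frac{m^4}{r^2(1+\omega\cdot\widehat v)} .
\]
Multiply by $A(t-r)$ and integrate over $r<t$. The first term on the right
gives $\Lv W$. By \eqref{mbound} and \eqref{angle}, the second gives
\[
\int_0^tA(t-r)\,dr\int_{|\omega|=1}
\frac{m^4\,d\omega}{1+\omega\cdot\widehat v}\leqslant CB(t)\log Q(t).
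\]
As $\Lv(E^2)=2m^2\partial_t\phi(t,x)$ by \eqref{basic}, the lemma now follows
from Proposition~\ref{field} and \eqref{mbound}.\prfe

We can now finish the proof of Theorem~\ref{main}. Integrating
Lemma~\ref{past} along a characteristic in the support of $F$ and using
\eqref{Wbound}, we obtain
\[
E^2\leqslant CG(t)\quad\text{on }\supp F(t),\qquad
G(t)=B(t)+\int_0^tB(s)\log Q(s)\,ds .
\]
Since $G$ is increasing and $G(0)=1$, there is a constant $C_0\geqslant3$ with
$Q\leqslant C_0G$. This is \eqref{goal}. Together with $B\leqslant G$ it gives
\[
G'=(Q+B)\log Q\leqslant(C_0+1)\,G\log(C_0G).
\]
Hence $\log(C_0G(t))\leqslant e^{(C_0+1)t}\log C_0$, and $Q\leqslant C$ on
$[0,T)$.

Thus $|v|\leqslant C$ on the support of $F$. By \eqref{basic} and
\eqref{mbound} we get $\mu\leqslant m\int F\,dv\leqslant C$, and then
$|\phi|\leqslant C$ by \eqref{kirchhoff}. Finally,
$|p|=e^{-\phi}|v|\leqslant C$ on the support of $f$. So \eqref{criterion}
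holds, contradicting $T<\infty$. The unique local solution is therefore
global.\prfe

\end{document}
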